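\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\sk}[1]{\langle #1 \rangle}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\title{Sets of half dimension with null distance set in curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every even $d$, we construct compact subsets of the sphere $S^d$ and of the hyperbolic space $H^d$ which have Hausdorff dimension $d/2$ and whose geodesic distances form a Lebesgue null set. Thus the exponent $d/2$ in Falconer's distance problem cannot be lowered in these spaces, although lattice examples only lead to $(d-1)/2$ there.

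For every $d\ge 2$, odd or even, we construct compact subsets of $S^d$ and $H^d$ of dimension $d/2$ which avoid any given countable set of distances. In particular, their distance sets can be nowhere dense.

Both results follow from one general construction. It also gives sets of half dimension with null distance set in the projective and hyperbolic spaces of even dimension over the complex numbers or the quaternions, and in every product of two Riemannian manifolds of equal dimension.
\end{abstract}

\maketitle

\section{Introduction}

Falconer's distance problem asks how large the Hausdorff dimension of a compact set $E$ has to be to ensure that its distance set
$$\Delta(E)=\{\rho(x,y) \,:\, x,y\in E,\ x\neq y\}$$
has positive Lebesgue measure. For the Euclidean metric $\rho$ on $\R^d$ ($d\ge 2$), Falconer \cite{Falc} proved that $\dim_H E>(d+1)/2$ is enough, and he used the integer lattice to build a set of dimension $d/2$ with null distance set. A recent preprint of OpenAI \cite{OpenAI} proves his conjecture that $\dim_H E>d/2$ is enough. Mattila and Sj\"olin \cite{MS} showed that $\Delta(E)$ contains an interval when $\dim_H E>(d+1)/2$.

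The problem makes sense on any $d$-dimensional Riemannian manifold. There the condition $\dim_H E>(d+1)/2$ still gives positive measure and an interval, see \cite{EIT, GIT}. On surfaces, Iosevich, Liu and Xi \cite{ILX} lowered the exponent for positive measure to $5/4$. Burstein, Iosevich and Yavicoli \cite{BIY} point out that the threshold $d/2$ is open for general metrics, and they also raise the issue of the sharpness construction in this setting. This is the question we study: are there sets of dimension $d/2$ with null distance set when the space is curved?

The familiar constructions fall short even in constant curvature. A geodesic segment contains a set of dimension $1$ with null distance set, which answers the question for $d=2$. A horosphere in $H^d$ is a copy of $\R^{d-1}$, so Falconer's example gives $(d-1)/2$ there. On $S^d$ one can try the integer points of a sphere of radius $Q$ in $\R^{d+1}$. There are typically about $Q^{d-1}$ of them and they determine $O(Q^2)$ distances, which again leads to $(d-1)/2$. We do not know of an earlier example in $S^d$ or $H^d$ of dimension larger than $\max(1,(d-1)/2)$.

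We answer the question affirmatively for all manifolds of constant curvature and even dimension (Theorem~\ref{spaceform}). The same holds for the projective and hyperbolic spaces of even dimension over the complex numbers or the quaternions (Theorem~\ref{rankone}), and for every product of two Riemannian manifolds of equal dimension (Theorem~\ref{product}). For the problem of intervals we reach $d/2$ in all dimensions: for every $d\ge 2$ there are compact subsets of $S^d$ and $H^d$ of dimension $d/2$ with nowhere dense distance set (Theorem~\ref{avoid}). We do not obtain \emph{null} distance sets at dimension $d/2$ in $S^d$ or $H^d$ when $d$ is odd, and we prove no upper bounds on the thresholds.

These results are applications of a general criterion, Theorem~\ref{main}. To explain it, let $V$ and $W$ be great subspheres of $S^d$ of dimension $d/2$ which meet orthogonally at a point $o$. For $x\in V$ and $y\in W$ near $o$,
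$$\log\cos\rho(x,y)=\log\cos\rho(x,o)+\log\cos\rho(o,y).$$
If we keep only those points where the two terms on the right are close to an arithmetic progression, then few distances remain between $V$ and $W$, and no dimension is lost. This gives \emph{two} sets with few distances between them.

For a single set, the same must be arranged for every pair of disjoint pieces, and the earlier steps have already scattered these pieces. We move the second piece onto finitely many great subspheres $W_1,\ldots,W_J$. In general there is no foliation whose leaves are orthogonal to all of them. There is one for each $W_j$ separately, namely the fibres of the nearest point projection to $W_j$. So we rebuild the first piece $J$ times, at smaller and smaller scales, while each part of the second piece stays exactly on its own subsphere. Since only one side is rebuilt, the process ends.

Orthogonal subspaces as a source of repeated distances go back to Lenz, see \cite{Erdos}, and Fraser and Pham \cite{FP} use them for pairs of sets in the Euclidean distance problem. The method of meeting countably many requirements one at a time, each at its own scale, appears in Keleti \cite{Keleti} and M\'ath\'e \cite{Mathe}. In odd dimensions we also use M\'ath\'e's device of shifting a lattice by half a step so that a polynomial stays away from zero. We apply it to a lattice with two different spacings, like that of Valtr used by Iosevich and Senger \cite{IS}.

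Section~\ref{s-main} contains the general criterion. Its proof uses a routine lemma on moving measures, which we defer to Section~\ref{s-pert}. Section~\ref{s-even} deals with spheres, projective spaces and hyperbolic spaces, Section~\ref{s-odd} with odd dimensions, and Section~\ref{s-prod} with products. Section~\ref{s-open} lists some open questions.

\begin{notation}
We write $B(x,r)$ for the open ball with centre $x$ and radius $r$ in $\R^d$, and $B(A,r)$ for the open $r$-neighbourhood of a set $A$. We write $\mathcal H^m$ for $m$-dimensional Hausdorff measure and $\spt\mu$ for the support of a measure $\mu$. Submanifolds are smooth and embedded, and Riemannian manifolds are smooth and connected. The Riemannian distance is denoted by $\rho$.
\end{notation}

\section{Main result}\label{s-main}

Fix $0<s\le d$. By a measure on $\R^d$ we mean a finite Borel measure with compact support. We call $\mu$ \emph{$s$-bounded} (with constant $C$) if $\mu(B(x,r))\le Cr^s$ for all $x\in\R^d$ and $r>0$. Let
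$$\phi_{x,r}(y)=\max\big(0,\ \min(1,\ 2-|y-x|/r)\big).$$
For a difference $\mu$ of two $s$-bounded measures, put
$$\norm{\mu}=\sup_{x\in\R^d,\ 0<r\le 1}\ \frac{\left|\int\phi_{x,r}\,d\mu\right|}{r^s\log(e/r)}.$$
This quantity is finite and satisfies the triangle inequality.

Let $\mu$ and $\nu$ be $s$-bounded. We say that $\nu$ is an \emph{$\eps$-perturbation} of $\mu$ if
$$\nu(\R^d)=\mu(\R^d),\qquad \spt\nu\subset B(\spt\mu,\eps),\qquad \norm{\nu-\mu}<\eps.$$
The errors add up when we perturb a measure repeatedly, and also when we perturb the terms of a finite sum separately.

Let $N\subset\R^d$ be a submanifold of dimension $m\ge s$. A measure $\mu$ is \emph{spread on $N$} if $\spt\mu\subset N$ and $\mu$ has bounded density with respect to $\mathcal H^m|_N$. Such a measure is $s$-bounded. A continuous map $f:N\to\R^j$ is \emph{regular} if it is a smooth submersion on a relatively open subset of $N$ whose complement in $N$ is $\mathcal H^m$-null.

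All the perturbations we need come from Lemma~\ref{pert}. That lemma moves an $s$-bounded measure onto finitely many fibres of a submersion. It also moves a spread measure within its submanifold so that a given regular map takes values close to a lattice.

Now let $\Omega\subset\R^d$ be a non-empty open set, let $\Phi:\Omega\times\Omega\to\R$ be continuous, and let $\lambda$ be a finite Borel measure on $\R$. For measures $\alpha,\beta$ supported in $\Omega$, put
$$\Lambda(\alpha,\beta)=\lambda\big(\Phi(\spt\alpha\times\spt\beta)\big).$$
Then $\Lambda$ is subadditive in each variable. It is also \emph{stable}: a strict inequality $\Lambda(\alpha,\beta)<\eta$ survives all sufficiently small perturbations of $\alpha$ and $\beta$. Indeed, the images under $\Phi$ of the closed $r$-neighbourhoods of $\spt\alpha\times\spt\beta$ decrease to $\Phi(\spt\alpha\times\spt\beta)$ as $r\to0$. We always take perturbations small enough to be supported in $\Omega$.

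Let $V,W\subset\Omega$ be submanifolds of dimension at least $s$. We call the pair $(V,W)$ \emph{thin} if for every $\alpha$ spread on $V$, every $\beta$ spread on $W$ and every $\eps>0$, there are $\eps$-perturbations $\alpha'$ of $\alpha$ and $\beta'$ of $\beta$, again spread on $V$ and $W$, with $\Lambda(\alpha',\beta')<\eps$.

\begin{lemma}\label{additive}
Let $V,W\subset\Omega$ be submanifolds of dimension at least $s$. Suppose that there are a Borel function $\psi:\R\to\R$ and regular maps $f:V\to\R$, $g:W\to\R$ such that
$$\psi(\Phi(x,y))=f(x)+g(y)\qquad(x\in V,\ y\in W).$$
Then $(V,W)$ is thin, for any choice of $\lambda$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta,\eps$ be given. Choose $0<\eta<1/2$ with $2\eta\lambda(\R)<\eps$. Choose $\tau>0$ so small that Lemma~\ref{pert}(ii) applies both to $\alpha,f$ and to $\beta,g$. For $a\in[0,\tau)$ let
$$Z_a=\psi^{-1}\big(a+\tau\Z+[0,2\eta\tau]\big).$$
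Every real number belongs to $Z_a$ for a set of values $a$ of Lebesgue measure $2\eta\tau$. By Fubini's theorem we can fix $a$ with $\lambda(Z_a)\le2\eta\lambda(\R)<\eps$. Lemma~\ref{pert}(ii) gives $\eps$-perturbations $\alpha',\beta'$, spread on $V$ and $W$, with
$$f(\spt\alpha')\subset a+\tau\Z+[0,\eta\tau],\qquad g(\spt\beta')\subset\tau\Z+[0,\eta\tau].$$
Then $\Phi(\spt\alpha'\times\spt\beta')\subset Z_a$.
\end{proof}

The hypothesis of our criterion is the following.

\begin{itemize}
\item[(F)] There is a smooth submersion $\sigma$ from $\Omega$ to a Euclidean space, with fibres of dimension at least $s$. For each fibre $W$ of $\sigma$ there is another such submersion $\pi_W$ with the property that $(V,W)$ is thin for every fibre $V$ of $\pi_W$.
\end{itemize}

The important point is that $\pi_W$ may depend on $W$.

\begin{prop}\label{twopieces}
Assume \textup{(F)}. Let $\alpha$ and $\beta$ be $s$-bounded measures supported in $\Omega$, and let $\eps>0$. Then there are $\eps$-perturbations $\alpha'$ of $\alpha$ and $\beta'$ of $\beta$ with $\Lambda(\alpha',\beta')<\eps$.
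\end{prop}

\begin{proof}
We may assume that both measures are non-zero.

First suppose that $\beta$ is spread on a single fibre $W$ of $\sigma$. By Lemma~\ref{pert}(i), $\alpha$ has an $\eps/2$-perturbation $\alpha_1+\cdots+\alpha_I$, where $\alpha_i$ is spread on a fibre $V_i$ of $\pi_W$. Put $\beta^0=\beta$. For $i=1,\ldots,I$ in turn, we use that $(V_i,W)$ is thin. This gives $\eps_i$-perturbations $\alpha_i'$ of $\alpha_i$ and $\beta^i$ of $\beta^{i-1}$ such that $\beta^i$ is spread on $W$ and $\Lambda(\alpha_i',\beta^i)<\eps_i$. We take $\eps_i<\eps/(2I)$. By stability we can also take it small enough to keep the inequalities obtained earlier, so that
$$\Lambda(\alpha'_l,\beta^i)<\eps/I\qquad(1\le l\le i).$$
By subadditivity, $\alpha'=\alpha_1'+\cdots+\alpha_I'$ and $\beta'=\beta^I$ are as required.

Now let $\beta$ be arbitrary. By Lemma~\ref{pert}(i), it has an $\eps/2$-perturbation $\beta_1+\cdots+\beta_J$, where each $\beta_j$ is spread on a fibre of $\sigma$. Put $\alpha^0=\alpha$. For $j=1,\ldots,J$ in turn, we apply the case just proved to $\alpha^{j-1}$ and $\beta_j$. This gives $\eps'_j$-perturbations $\alpha^j$ of $\alpha^{j-1}$ and $\beta_j'$ of $\beta_j$ with $\Lambda(\alpha^j,\beta_j')<\eps'_j$. The measures $\beta_{j+1},\ldots,\beta_J$ are not touched at this step. We take $\eps'_j<\eps/(2J)$ so small that
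$$\Lambda(\alpha^j,\beta'_l)<\eps/J\qquad(1\le l\le j).$$
Then $\alpha'=\alpha^J$ and $\beta'=\beta_1'+\cdots+\beta_J'$ are as required.
\end{proof}

\begin{theorem}\label{main}
Assume \textup{(F)}. Then there is a compact set $E\subset\Omega$ of Hausdorff dimension $s$ such that
$$\lambda\big(\{\Phi(x,y) \,:\, x,y\in E,\ x\ne y\}\big)=0.$$
\end{theorem}

\begin{proof}
Let $(K_i,L_i)$, $i\ge1$, list all pairs of disjoint closed balls in $\Omega$ with rational centres and radii, each pair infinitely often. Let $U_0$ be an open ball with $\overline{U_0}\subset\Omega$, and let $\mu_0$ be normalised Lebesgue measure on a smaller concentric ball. We construct $s$-bounded probability measures $\mu_i$ and open sets $U_i$ such that, for $i\ge 1$,
\begin{gather}
\spt\mu_i\subset U_i,\qquad \overline{U_i}\subset U_{i-1},\qquad \norm{\mu_i-\mu_{i-1}}<2^{-i},\label{nested}\\
\lambda\Big(\Phi\big((\overline{U_i}\cap K_i)\times(\overline{U_i}\cap L_i)\big)\Big)<2^{-i}.\label{small}
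\end{gather}

Suppose that $\mu_{i-1}$ and $U_{i-1}$ are given. Choose $0<r<\dist(K_i,L_i)/3$. Write $\mu_{i-1}=\alpha+\beta+\gamma$, where $\alpha$ and $\beta$ are the restrictions of $\mu_{i-1}$ to $B(K_i,r)$ and $B(L_i,r)$. Choose $0<\eps<\min(r,2^{-i-1})$ with $B(\spt\mu_{i-1},\eps)\subset U_{i-1}$. Let $\alpha',\beta'$ be given by Proposition~\ref{twopieces}, and put $\mu_i=\alpha'+\beta'+\gamma$.

The supports of $\beta'$ and $\gamma$ miss $K_i$, and the supports of $\alpha'$ and $\gamma$ miss $L_i$. Therefore
$$\spt\mu_i\cap K_i\subset\spt\alpha',\qquad \spt\mu_i\cap L_i\subset\spt\beta'.$$
So \eqref{small} holds with $\spt\mu_i$ in place of $\overline{U_i}$. As in the proof of stability, \eqref{nested} and \eqref{small} then hold for a sufficiently small neighbourhood $U_i$ of $\spt\mu_i$.

Let $E=\bigcap_i\overline{U_i}$. By \eqref{small}, the set $\Phi((E\cap K_i)\times(E\cap L_i))$ is $\lambda$-null for every $i$, since the pair $(K_i,L_i)$ recurs infinitely often. These countably many sets contain all values of $\Phi$ at pairs of distinct points of $E$.

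Let $\mu$ be the weak limit of a subsequence of $(\mu_i)$. It is a probability measure on $E$, and \eqref{nested} gives
$$\mu(B(x,r))\le\int\phi_{x,r}\,d\mu\le(\norm{\mu_0}+1)\,r^s\log(e/r)\qquad(0<r\le1).$$
By the mass distribution principle, $\dim_H E\ge s$. If $\dim_H E>s$, we replace $E$ by a compact subset of positive and finite $\mathcal H^s$ measure. Every compact set of infinite $\mathcal H^s$ measure has such a subset, see \cite[Chapter~8]{Mattila}.
\end{proof}

\begin{remark}\label{euclid}
Let $d=2k$, let $\Phi$ be the Euclidean distance on $\R^k\times\R^k$, and let $\sigma$ and $\pi_W$ be the two coordinate projections. Lemma~\ref{additive} applies with $\psi(t)=t^2$, so we recover the existence of Falconer's example in even dimensions. By \cite{OpenAI}, the dimension given by Theorem~\ref{main} is best possible in this case.
\end{remark}

\section{Spheres, projective spaces and hyperbolic spaces}\label{s-even}

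Let $\K$ be the real numbers, the complex numbers or the quaternions. We regard $\K^n$ as a left vector space and write $\sk{x,y}=\sum_i x_i\overline{y_i}$. Let $\Omega\subset\K^n$ be an open ball about the origin of radius at most $1/2$. We use $\Omega$ as a chart, either in the standard affine part of the projective space $\K P^n$ or in the ball model of the hyperbolic space $\K H^n$. In the projective case put $\kappa=1$ and $c=\cos$. In the hyperbolic case put $\kappa=-1$ and $c=\cosh$. After scaling the metric by a constant, the distance of $x,y\in\Omega$ is given by
\begin{equation}\label{formula}
c(\rho(x,y))=\frac{|1+\kappa\sk{x,y}|}{w(x)\,w(y)},\qquad\text{where}\quad w(x)=\sqrt{1+\kappa|x|^2}.
\end{equation}
See \cite[Chapter II.10]{BH} for the hyperbolic case. For $\K=\R$ and $\kappa=1$, this is also the distance on a cap of $S^n$ under central projection. Note that $|\sk{x,y}|<1/4$ for $x,y\in\Omega$, so the right-hand side of \eqref{formula} is positive. Hausdorff dimension is the same in the chart as in the manifold.

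\begin{theorem}\label{rankone}
Let $n\ge2$, let $M$ be $\K P^n$ or $\K H^n$, and let $\lambda$ be a finite Borel measure on $\R$. There is a compact set $E\subset M$, of arbitrarily small diameter, such that
$$\dim_H E=\lfloor n/2\rfloor\dim_\R\K\qquad\text{and}\qquad\lambda(\Delta(E))=0.$$
In particular, if $n$ is even, then $M$ contains a compact set of dimension $\frac12\dim_\R M$ whose distance set is Lebesgue null.
\end{theorem}

\begin{proof}
Let $k=\lfloor n/2\rfloor$ and $s=k\dim_\R\K$. We verify (F) for $\Phi=\rho$. Write $x=(x',x'')\in\K^k\times\K^{n-k}$ and put $\sigma(x)=x''$. For a fibre $W=\{y\in\Omega:y''=b\}$, define
$$q(x)=1+\kappa\sk{x'',b},\qquad \pi_W(x)=q(x)^{-1}x'\qquad(x\in\Omega).$$
Here $q(x)\ne0$. For fixed $x''$, the value $\pi_W(x)$ is an invertible real linear function of $x'$, so $\pi_W$ is a submersion. A fibre
$$V=\{x\in\Omega : x'=q(x)p\}\qquad(p\in\K^k)$$
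is the intersection of $\Omega$ with a $\K$-affine subspace of dimension $n-k\ge k$. So both $V$ and $W$ have real dimension at least $s$.

For $x\in V$ and $y\in W$ we have
$$1+\kappa\sk{x,y}=q(x)+\kappa\sk{x',y'}=q(x)\big(1+\kappa\sk{p,y'}\big).$$
In particular, the last factor does not vanish on $W$. By \eqref{formula},
$$\log c(\rho(x,y))=f(x)+g(y),\qquad f(x)=\log\frac{|q(x)|}{w(x)},\quad g(y)=\log\frac{|1+\kappa\sk{y',p}|}{w(y)}.$$

It remains to see that $f$ and $g$ are regular. Each has the form $\log(|\ell|/w)$ on $A\cap\Omega$, where $A$ is a $\K$-affine subspace of positive dimension and $\ell:A\to\K$ is a $\K$-affine function with no zero in $\Omega$. Such a function is real analytic on the convex set $A\cap\Omega$, so it is regular unless it is constant. If it were constant, then for some $C>0$ the polynomial identity
$$|\ell(z)|^2=C(1+\kappa|z|^2)$$
would hold on all of $A$. For $\kappa=-1$ this is impossible, as the right-hand side takes negative values. For $\kappa=1$ the right-hand side is unbounded, so $\ell$ is not constant and therefore has a zero on $A$. This is also impossible.

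By Lemma~\ref{additive}, the pair $(V,W)$ is thin, and Theorem~\ref{main} gives the set $E$. The radius of $\Omega$ can be taken arbitrarily small. For the last statement, let $\lambda$ be Lebesgue measure on a bounded interval containing $\rho(\Omega\times\Omega)$.
\end{proof}

\begin{theorem}\label{spaceform}
Let $M$ be a Riemannian manifold of constant sectional curvature and even dimension $d$, for example $S^d$ or $H^d$. There is a compact set $E\subset M$ of Hausdorff dimension $d/2$ such that $\Delta(E)$ has Lebesgue measure zero.
\end{theorem}

\begin{proof}
After scaling the metric, a sufficiently small ball of $M$ is isometric, as a metric space, to a ball of $\R P^d$, $\R H^d$ or $\R^d$. These spaces are homogeneous. Apply Theorem~\ref{rankone} in the first two cases and Remark~\ref{euclid} in the third.
\end{proof}

\section{Odd dimensions}\label{s-odd}

When $d$ is odd, Theorem~\ref{rankone} gives dimension $(d-1)/2$ in $S^d$ and $H^d$. We can gain the missing half if we only ask to avoid countably many distances. We use leaves of dimension $(d+1)/2$, on which the equation $\rho(x,y)=t$ is no longer additive but contains one product. The first lemma is in the general setting of Section~\ref{s-main}.

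\begin{lemma}\label{bilinear}
Let $V,W\subset\Omega$ be submanifolds of dimension at least $s+1/2$, and let $\lambda$ be purely atomic. Suppose that for every atom $t$ of $\lambda$ there are regular maps $(u_1,u_2):V\to\R^2$ and $(v_1,v_2):W\to\R^2$ such that, for $x\in V$ and $y\in W$,
$$\Phi(x,y)=t\quad\Longrightarrow\quad u_1(x)=v_1(y)+u_2(x)v_2(y).$$
Then $(V,W)$ is thin.
\end{lemma}

\begin{proof}
Let $\alpha$ be spread on $V$, let $\beta$ be spread on $W$, and fix an atom $t$. We first find $\eps$-perturbations $\alpha',\beta'$, spread on $V$ and $W$, with $t\notin\Phi(\spt\alpha'\times\spt\beta')$.

We may take $\eps$ so small that $|u_2|\le R$ on $V\cap B(\spt\alpha,\eps)$ and $|v_2|\le R$ on $W\cap B(\spt\beta,\eps)$, for some $R$. Put $\eta=1/(8R+8)$. For a large integer $Q$, put $\delta=\eta Q^{-2}$. Lemma~\ref{pert}(iii) gives $\alpha'$ and $\beta'$ such that, for $x\in\spt\alpha'$ and $y\in\spt\beta'$,
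\begin{align*}
u_1(x)&\in Q^{-2}(\Z+\tfrac12)+[0,\delta], & u_2(x)&\in Q^{-1}\Z+[0,\delta],\\
v_1(y)&\in Q^{-2}\Z+[0,\delta], & v_2(y)&\in Q^{-1}\Z+[0,\delta].
\end{align*}
Then $u_1(x)-v_1(y)$ is within $\delta$ of $Q^{-2}(\Z+\frac12)$, and $u_2(x)v_2(y)$ is within $(2R+1)\delta$ of $Q^{-2}\Z$. Hence
$$Q^2\big(u_1(x)-v_1(y)-u_2(x)v_2(y)\big)$$
is within $(2R+2)\eta=1/4$ of $\Z+\frac12$. So it is not zero, and $\Phi(x,y)\ne t$.

Now choose finitely many atoms such that the remaining ones have total mass less than $\eps$, and remove them one after another. By compactness, a value that has been removed stays removed if the later perturbations are small enough. We take their errors to add up to less than $\eps$.
\end{proof}

We return to the notation of Section~\ref{s-even}, with $\K=\R$ and $n=d$.

\begin{lemma}\label{regular}
Let $A\subset\R^d$ be an affine subspace of dimension at least $2$ which meets $\Omega$. Let $\ell_1,\ell_2$ be linearly independent affine functions on $A$. Then $(\ell_1/w,\ \ell_2/w)$ is regular on $A\cap\Omega$.
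\end{lemma}

\begin{proof}
Let $X$ be the linear span of $\ell_1$ and $\ell_2$. For $z\in A$, let $L_z$ be the affine function $y\mapsto1+\kappa\sk{z,y}$ on $A$. If $z\in A\cap\Omega$, then the first order Taylor polynomial of $w|_A$ at $z$ is $L_z/w(z)$.

Suppose that our map is not a submersion at $z$. Then $\ell/w$ has zero differential at $z$ for some non-zero $\ell\in X$. It follows that $\ell$ is a multiple of $L_z$, so $L_z\in X$. As $z\mapsto L_z$ is affine, the set $\{z\in A:L_z\in X\}$ is empty or an affine subspace. It is enough to show that it is not all of $A$.

The map $z\mapsto L_z$ is injective, because $L_z=L_{z'}$ implies $\sk{z-z',z}=\sk{z-z',z'}=0$. If it sent all of $A$ into the two-dimensional space $X$, it would be onto, so $L_z=0$ for some $z\in A$. This $z$ would be orthogonal to all directions in $A$. It would thus be the point of $A$ nearest to the origin, and would lie in $\Omega$. But then $L_z(z)=w(z)^2>0$, a contradiction.
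\end{proof}

\begin{theorem}\label{avoid}
Let $d\ge2$, let $M$ be $S^d$ or $H^d$, and let $D\subset(0,\infty)$ be countable. There is a compact set $E\subset M$ of Hausdorff dimension $d/2$ with $\Delta(E)\cap D=\emptyset$. In particular, $M$ contains a compact set of dimension $d/2$ whose distance set is nowhere dense.
\end{theorem}

\begin{proof}
We work in the chart $\Omega$. Let $\lambda$ be a finite, purely atomic measure whose atoms are the points of $D\cap\rho(\Omega\times\Omega)$. Note that $c(t)>0$ for each atom $t$. If $d$ is even, Theorem~\ref{rankone} gives the set $E$.

So let $d=2k-1$ with $k\ge2$, and let $s=d/2=k-1/2$. Write
$$x=(x_1,x',x'')\in\R\times\R^{k-1}\times\R^{k-1},$$
and put $\sigma(x)=x''$. For a fibre $W=\{y\in\Omega:y''=b\}$, define
$$q(x)=1+\kappa\sk{x'',b}>0,\qquad\pi_W(x)=x'/q(x).$$
As before, $\pi_W$ is a submersion. Let $V=\{x\in\Omega:x'=q(x)p\}$ be one of its fibres. Both $V$ and $W$ are open subsets of affine subspaces of dimension $k=s+1/2$.

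Put $\ell(y)=1+\kappa\sk{p,y'}$. For $x\in V$ and $y\in W$,
$$1+\kappa\sk{x,y}=q(x)\ell(y)+\kappa x_1y_1.$$
By \eqref{formula}, $\rho(x,y)=t$ implies that this equals $c(t)w(x)w(y)$. Dividing by $q(x)w(y)$, we get $u_1(x)=v_1(y)+u_2(x)v_2(y)$, where
$$u_1=\frac{c(t)\,w(x)}{q(x)},\qquad u_2=\frac{\kappa x_1}{q(x)},\qquad v_1=\frac{\ell(y)}{w(y)},\qquad v_2=\frac{y_1}{w(y)}.$$

The first coordinate varies freely on the affine hulls of $V$ and $W$. The functions $q$ and $\ell$ do not depend on it, and they are not identically zero on these hulls. So $q,x_1$ are linearly independent on $V$, and $\ell,y_1$ are linearly independent on $W$. By Lemma~\ref{regular}, $(v_1,v_2)$ is regular on $W$ and $(q/w,\ x_1/w)$ is regular on $V$. The map $(u_1,u_2)$ is the latter map followed by the diffeomorphism
$$(\xi,\zeta)\mapsto(c(t)/\xi,\ \kappa\zeta/\xi)$$
of the half-plane $\{\xi>0\}$, so it is regular too.

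By Lemma~\ref{bilinear}, $(V,W)$ is thin. Hence (F) holds, and Theorem~\ref{main} gives the set $E$. For the last statement, take $D$ dense and note that $\Delta(E)\cup\{0\}$ is compact.
\end{proof}

\section{Products}\label{s-prod}

The criterion also applies to manifolds without any symmetry.

\begin{theorem}\label{product}
Let $M_1$ and $M_2$ be Riemannian manifolds of dimensions $d_1,d_2\ge1$. Their Riemannian product contains a compact set of Hausdorff dimension $\min(d_1,d_2)$ whose distance set is Lebesgue null.
\end{theorem}

\begin{proof}
Let $\rho_i$ be the distance on $M_i$. Take a coordinate ball $\Omega_i\subset M_i$ so small that, for each $p\in\Omega_i$, the function $\rho_i(\cdot,p)^2$ is smooth on $\Omega_i$ and has no critical point other than $p$. On $\Omega=\Omega_1\times\Omega_2$, let $\sigma$ and $\pi_W$ be the projections to $\Omega_2$ and $\Omega_1$, respectively. If $x=(p,x'')$ and $y=(y',b)$, then
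$$\rho(x,y)^2=\rho_2(x'',b)^2+\rho_1(p,y')^2.$$
So Lemma~\ref{additive} gives (F) with $s=\min(d_1,d_2)$. Apply Theorem~\ref{main}, with $\lambda$ equal to Lebesgue measure on a bounded interval containing $\rho(\Omega\times\Omega)$.
\end{proof}

\begin{remark}
The same proof with $\psi(t)=|t|^p$ applies to the $\ell^p$ norm on $\R^d$, for $1\le p<\infty$ and $d\ge2$. It gives a compact set of dimension $\lfloor d/2\rfloor$ with null distance set.
\end{remark}

\section{Perturbations of measures}\label{s-pert}

We now prove the lemma used in Sections~\ref{s-main} and~\ref{s-odd}.

\begin{lemma}\label{pert}
Let $\eps>0$ and $0<\eta<1$.
\begin{enumerate}
\item[(i)] Let $\Omega\subset\R^d$ be open, and let $\pi:\Omega\to\R^{j}$ be a smooth submersion with $d-j\ge s$. Every $s$-bounded measure supported in $\Omega$ has an $\eps$-perturbation which is a finite sum of measures, each spread on a fibre of $\pi$.
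\item[(ii)] Let $\mu$ be spread on a submanifold $N$ of dimension $m\ge s$, and let $f:N\to\R$ be regular. If $\tau>0$ is small enough, then for every $a\in\R$ there is an $\eps$-perturbation $\nu$ of $\mu$, spread on $N$, with
$$f(\spt\nu)\subset a+\tau\Z+[0,\eta\tau].$$
\item[(iii)] Let $\mu$ be spread on a submanifold $N$ of dimension $m\ge s+1/2$, and let $(f_1,f_2):N\to\R^2$ be regular. If $Q$ is large enough, then for every $a\in\R$ there is an $\eps$-perturbation $\nu$ of $\mu$, spread on $N$, with
$$f_1(\spt\nu)\subset a+Q^{-2}\Z+[0,\eta Q^{-2}],\qquad f_2(\spt\nu)\subset Q^{-1}\Z+[0,\eta Q^{-2}].$$
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a way to estimate $\norm{\nu-\mu}$. Let $\theta(\mu,\nu)$ be the supremum of $|\int\phi\,d(\nu-\mu)|$ over all $1$-Lipschitz functions $\phi$ with $|\phi|\le1$. Suppose that $\mu$ and $\nu$ are $s$-bounded with constant $C$. For $0<r\le1$, the function $r\phi_{x,r}$ is $1$-Lipschitz and bounded by $1$, and $0\le\phi_{x,r}\le 1_{B(x,2r)}$. Hence
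$$\frac{\left|\int\phi_{x,r}\,d(\nu-\mu)\right|}{r^s\log(e/r)}\le\min\left(\frac{2^sC}{\log(e/r)},\ \frac{\theta(\mu,\nu)}{r^{s+1}}\right).$$
We use the first bound for small $r$ and the second for the remaining $r$. This shows:
\begin{itemize}
\item[$(*)$] For fixed $C$, we have $\norm{\nu-\mu}<\eps$ once $\theta(\mu,\nu)$ is small enough.
\end{itemize}

Next we make some reductions. In (i), we convolve the measure with the uniform probability measure on a small ball. This keeps the constant of $s$-boundedness, so by $(*)$ it is an arbitrarily small perturbation. The result is spread on $\Omega$. Thus in all three cases we have a measure $\mu$ spread on an $m$-dimensional submanifold $N$ and a regular map $f=(f_1,\ldots,f_j)$ on $N$. In case (i), $N=\Omega$, $m=d$ and $f=\pi$.

Restrict $\mu$ to a compact set of nearly full measure near which $f$ is a smooth submersion, and normalise to restore the total mass. By $(*)$, this too is an arbitrarily small perturbation. Using a partition of unity and treating the finitely many terms separately, we may assume that $\spt\mu$ lies in the domain $N_0\subset N$ of a bi-Lipschitz chart $\chi:N_0\to\R^m$ whose first $j$ coordinates are $f_1,\ldots,f_j$. Then $\chi_*\mu$ has bounded density with respect to Lebesgue measure.

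For $a\in\R$, $\tau>0$ and $0\le\delta\le\tau$, define $S_{a,\tau,\delta}:\R\to\R$ by
$$S_{a,\tau,\delta}(a+\tau l+\tau u)=a+\tau l+\delta u\qquad(l\in\Z,\ 0\le u<1).$$
This map moves points to the left by at most $\tau$, and its image lies in the closed set $a+\tau\Z+[0,\delta]$. The preimage of an interval of length $r$ has Lebesgue measure at most
$$\min(r+\tau,\ r\tau/\delta),$$
where the second term is omitted if $\delta=0$.

Let $T:\R^m\to\R^m$ act by $S_{a_i,\tau_i,\delta_i}$ on the $i$th coordinate for $i\le j$, and leave the other coordinates fixed. If the $\tau_i$ are small enough, then $T$ sends $\chi(\spt\mu)$ into a fixed compact subset of $\chi(N_0)$, and we can define
$$\nu=(\chi^{-1}\circ T\circ\chi)_*\mu.$$
This measure has the same mass as $\mu$, and $f_i(\spt\nu)\subset a_i+\tau_i\Z+[0,\delta_i]$. Points are moved by $O(\max_i\tau_i)$. So, as $\max_i\tau_i\to0$, the support of $\nu$ enters $B(\spt\mu,\eps)$ and $\theta(\mu,\nu)\to0$, uniformly in the $a_i$. Moreover,
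\begin{equation}\label{ball}
\nu(B(x,r))\le C'r^{m-j}\prod_{i=1}^j\min(r+\tau_i,\ r\tau_i/\delta_i)\qquad(0<r\le1),
\end{equation}
with $C'$ independent of $a_i,\tau_i,\delta_i$. If all $\delta_i>0$, then $\nu$ is spread on $N$. By $(*)$, it remains to choose the parameters so that $\nu$ is $s$-bounded with a constant that stays bounded as $\max_i\tau_i\to0$.

For (i), take $a_i=\delta_i=0$ and $\tau_i=\tau\le1$. Then \eqref{ball} is $O(r^{d-j})$, and $d-j\ge s$. The measure $\chi_*\nu$ lives on finitely many planes $\{p\}\times\R^{d-j}$ and has bounded density on each of them. So $\nu$ is a finite sum of measures spread on fibres of $\pi$.

For (ii), take $(a_1,\tau_1,\delta_1)=(a,\tau,\eta\tau)$. Then \eqref{ball} is at most $C'r^m/\eta$, and $m\ge s$.

For (iii), take $(a_1,\tau_1,\delta_1)=(a,Q^{-2},\eta Q^{-2})$ and $(a_2,\tau_2,\delta_2)=(0,Q^{-1},\eta Q^{-2})$. The first factor of the product in \eqref{ball} is at most $r/\eta$. The second is at most
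$$r+\min(Q^{-1},\ rQ/\eta)\le r+\sqrt{r/\eta}.$$
So \eqref{ball} is $O(r^{m-1/2})$, uniformly in $Q$ and $a$, and $m-1/2\ge s$.
\end{proof}

\section{Open questions}\label{s-open}

The first question is the case of constant curvature which our results leave open.

\begin{question}
Let $d\ge3$ be odd. Do $S^d$ and $H^d$ contain compact sets of Hausdorff dimension $d/2$ with Lebesgue null distance set?
\end{question}

In $\R^d$ the answer is yes by Falconer's example. In Section~\ref{s-odd} the function $u_1$ depends on the distance $t$, and this is why we can remove only one distance at a time.

\begin{question}
Let $d\ge4$ be even. Which Riemannian manifolds of dimension $d$ contain a compact set of dimension $d/2$ with null distance set? Does every symmetric space contain one?
\end{question}

By Theorem~\ref{avoid} and \cite{GIT}, the threshold for intervals in $S^d$ and $H^d$ lies between $d/2$ and $(d+1)/2$.

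\begin{question}
Does the distance set of every compact subset of $S^d$ or $H^d$ of Hausdorff dimension larger than $d/2$ contain an interval?
\end{question}

\end{document}
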